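\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DF}{D\mathcal{F}uk_{\lambda}(E)}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tCF}{\widetilde{CF}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nov}{\mathsf{T}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}}

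\begin{document}

\title[Decomposing cobordisms without monotonicity]{Lagrangian cobordism in Lefschetz fibrations without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\to\C$ be a Lefschetz fibration whose fiber is an arbitrary closed symplectic manifold. We show that every weakly unobstructed spin Lagrangian cobordism in $E$ is an iterated cone of thimbles and of products of arcs with its ends. Over the real Novikov field, this removes the monotonicity assumptions from a theorem of Biran and Cornea. The decomposition is canonical and uses each thimble the least possible number of times. We also extend it to fibrations with Morse--Bott singularities. There the multiplicity of a thimble is replaced by an immersed Lagrangian in the critical manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

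The total space of a Lefschetz fibration $\pi:E\to\C$ contains two obvious kinds of Lagrangians: the thimbles, and the products of plane arcs with Lagrangians of the fiber $M$. Biran and Cornea \cite{BC2} proved that, in the derived Fukaya category, Lagrangian cobordisms in $E$ are iterated cones of these.

Their theorem concerns monotone cobordisms in strongly monotone fibrations. The second condition forces $[\omega]$ and $c_1$ to be proportional on $\pi_2(M)$, and it requires all vanishing spheres to have the same mod $2$ count of Maslov index $2$ disks. The shape of the decomposition refers to neither condition. It is therefore natural to ask whether it holds whenever Floer homology is defined, and what replaces it when the critical points are not isolated.

\subsection{Main result}

Let $\pi:E\to\C$ be a Lefschetz fibration with $m$ critical points, whose fiber $M$ is any closed symplectic manifold of positive dimension. Let $V\subset E$ be a spin Lagrangian cobordism with ends $L_1,\dots,L_s\subset M$, some possibly empty, lying over leftward horizontal rays of heights $1,\dots,s$. We allow $V$ to have transverse double points. Coefficients are taken in the Novikov field $\Lambda$ over $\R$, and gradings in $\Z_2$.

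Without monotonicity, Floer homology requires a weak bounding cochain. We choose it on the double of $V$, a closed Lagrangian in a branched double cover of $E$. A cobordism with such a cochain is called a \emph{brane}. Its curvature is $\lambda$ times the unit, and $\lambda$ is its \emph{potential}. If $V$ is embedded, any solution of a Maurer--Cartan equation in $H^*(V)$ gives a brane structure (Proposition~\ref{p:B}). Thimbles are always branes, and so are connected monotone spin cobordisms (\S\ref{s:ex}).

In \S\ref{s:fuk} we associate to a finite family of cobordisms a triangulated category $\DF$. It is generated by the branes of potential $\lambda$ in the family, and the morphisms between them are their Floer homologies. No idempotents are added. The family is always assumed to contain the Lagrangians under discussion.

Fix a distinguished system of paths $t_1,\dots,t_m$ from the critical values to the ray of height $1$, numbered from top to bottom along this ray. Let $t_i^\vee$ be the dual paths, which end just above the ray of height $s$. Denote the corresponding thimbles by $T_i$ and $T_i^\vee$, and their common potential by $w_i$. Finally, let $\gamma_j$ be an arc joining the rays of heights $1$ and $j$ to the left of all critical values, and put $\gamma_jL=\gamma_j\times L$.

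\begin{mainthm}\label{t:A}
Let $V$ be a brane of potential $\lambda$. The cobordisms $\gamma_jL_j$, $2\le j\le s$, admit brane structures of potential $\lambda$ such that, in $\DF$,
\[
V\cong(T_m\otimes E_m\to\cdots\to T_1\otimes E_1\to\gamma_sL_s\to\cdots\to\gamma_2L_2).
\]
Here $E_i=HF(T_i^\vee,V)$ if $w_i=\lambda$. The $i$-th thimble does not appear if $w_i\ne\lambda$.
\end{mainthm}

Suppose next that $\pi$ has Morse--Bott singularities, with critical manifolds $C_1,\dots,C_m$. The thimbles $T_i$ and $T_i^\vee$ are now coisotropic disk bundles over $C_i$. After a generic perturbation of $V$, the intersection $V\cap T_i^\vee$ projects to an immersed Lagrangian $K_i$ in $C_i$. The restriction $T_i|_{K_i}$ is then an immersed Lagrangian cobordism with one end.

\begin{mainthm}\label{t:B}
Let $\pi$ have Morse--Bott singularities and let $V$ be a brane of potential $\lambda$. After a suitable Hamiltonian deformation of $V$, the cobordisms $\gamma_jL_j$, $j\ge2$, and the cobordisms $T_i|_{K_i}$ with $\dim C_i>0$ admit brane structures of potential $\lambda$ such that
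\[
V\cong(A_m\to\cdots\to A_1\to\gamma_sL_s\to\cdots\to\gamma_2L_2).
\]
Here $A_i=T_i|_{K_i}$ if $\dim C_i>0$. If $C_i$ is a point, $A_i$ is the corresponding term of Theorem~\ref{t:A}.
\end{mainthm}

In both theorems the unobstructedness of the pieces is part of the conclusion. Virtual techniques enter only through properties of the Fukaya category of \emph{closed} Lagrangians, which are listed in \S\ref{sb:closed}. That theory requires spin structures and characteristic zero. For this reason the mod $2$ statement of \cite{BC2} is not literally a special case of ours. We treat neither non-compact fibers nor singularities worse than Morse--Bott.

\subsection{Some consequences}

Theorem~\ref{t:A} gives a semiorthogonal decomposition of $\DF$. Hence the cone decomposition is unique and functorial in $V$. No other expression of $V$ in terms of the same kinds of pieces uses fewer copies of any $T_i$ (Corollary~\ref{c:sod}).

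There are also consequences for the ordinary Floer homology of closed Lagrangians in $E$. For instance, if such a Lagrangian has non-zero Floer homology, then its potential is one of $w_1,\dots,w_m$ (Corollary~\ref{c:closed}).

\subsection{Relation to previous work}

For exact fibrations, the decomposition of closed Lagrangians into thimbles and the role of the dual thimbles go back to Seidel \cite[\S18]{Se1}; see also \cite{FSS}. Ganatra, Pardon and Shende \cite{GPS} proved generation by thimbles for Weinstein fibers. The closest result to ours is the main theorem of \cite{BC2}, and quantitative refinements of it for cotangent bundles appear in \cite{ABC}.

The proof in \cite{BC2} uses the exact triangle of a Dehn twist. That triangle was extended to Calabi--Yau manifolds by Oh \cite{Oh}, and to fibered twists, in the exact and monotone cases, by Wehrheim--Woodward \cite{WW} and Mak--Wu \cite{MW}. Cobordisms with bounding cochains in $\C\times M$ were studied by Hicks \cite{Hi}.

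Our proof involves no Dehn twists, but it borrows several other ideas. Branched double covers were used to define the Fukaya category of a Lefschetz fibration in \cite[\S18]{Se1}. The passage from a directed category to $\DF$ is a form of the localization method of Abouzaid and Seidel, described in \cite{Se2}. Filtering a Yoneda module by position in the plane comes from \cite{BC1} and \cite[\S4.3]{BC2}. The comparison of small and large triangles in \S\ref{sb:isolated} is adapted from \cite[\S4.5]{BC2}. The construction of a bounding cochain from a cyclic module is due to Fukaya \cite[\S6]{Fu1}.

\subsection{Outline of the paper}

The geometric setting is fixed in \S\ref{s:lef} and the category $\DF$ is constructed in \S\ref{s:fuk}. The theorems are proved in \S\ref{s:dec}. We push $V$ downwards and the Lagrangians on which its Yoneda module is evaluated upwards. Positivity of intersections then filters the module, with one quotient for each end and one for each critical value. Each quotient is identified by a product whose lowest order term is invertible, so that neither bubbling nor bounding cochains can affect the outcome. Consequences and examples occupy \S\ref{s:cons} and \S\ref{s:ex}.

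\section{Lefschetz fibrations}\label{s:lef}

\subsection{Basic definitions}\label{sb:basic}

Let $(E^{2n},\Omega)$, $n\ge2$, be a symplectic manifold with a compatible almost complex structure, and let $\pi:E\to\C$ be proper and holomorphic with critical values $v_1,\dots,v_m$. We assume that the critical points over $v_i$ form a connected manifold $C_i$, and that near each of them $\pi=v_i+z_1^2+\dots+z_k^2$ in some holomorphic coordinates. The Lefschetz case is the one where every $C_i$ is a point. We write $x+iy$ for the coordinate on $\C$ and regard $x,y$ also as functions on $E$.

The \emph{thimble} $T$ over a path starting at $v_i$ consists of the points that parallel transport carries into $C_i$. It is a coisotropic disk bundle over the symplectic manifold $C_i$, and the disks are its characteristic leaves \cite{Pe,WW}. If $K\to C_i$ is a Lagrangian immersion, then so is $T|_K=K\times_{C_i}T\to E$. Transverse double points of $K$ give clean self-intersections of $T|_K$ along leaves.

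As in \cite[\S\S2.3, 3.4]{BC2}, Floer theory is done in a tame model, in which $E$ is a symplectic product over a left half-plane. After a diffeomorphism of the base we may assume the following.
\begin{enumerate}[label=\roman*.]
\item $E$ is a product over $\{x\le s+\frac78\}$, and the given cobordisms are unions of horizontal rays times their ends over $\{x\le s+\frac34\}$.
\item $v_i$ is the point $(s+i,0)$. Up to isotopy, $t_i$ passes below $v_1,\dots,v_{i-1}$, while $t_i^\vee$ rises vertically to height $s$ and then turns left.
\end{enumerate}

Only the part of $E$ over a large square matters for the given cobordisms, and we standardize the rest. Pull $E$ back by $(x,y)\mapsto(\nu(x),\nu(y))$, where $\nu$ is non-decreasing, is the identity on a large interval and is constant near $\pm\infty$. Then add to $\Omega$ a form from the base which vanishes on the square, is positive outside it and is standard near infinity. The resulting total space has bounded geometry.

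\subsection{Cobordisms and their doubles}\label{sb:double}

Let $\kappa:S\to\C$ be the double cover branched at the points $(-2,j)$, $1\le j\le s$. Put $\tE=\kappa^*E$, with projection $\widetilde\pi:\tE\to S$ and deck involution $\iota$. To the pull-back of $\Omega$ we add an invariant non-negative form on $S$ which is supported near the ramification points and positive at them. This makes $\tE$ symplectic.

Fix a smooth function $g:[-2,0]\to[0,1]$ which equals $x+2$ near $-2$, equals $1$ near $0$, and vanishes only at $-2$. Let $|\epsilon|<\frac14$. A \emph{cobordism of level $\epsilon$} is a compact immersed spin Lagrangian $V\subset E$ whose part over $\{x\le0\}$ is
\[
\bigcup_{j=1}^s\{(x,j+\epsilon g(x)):-2\le x\le0\}\times L_j ,
\]
with each $L_j$ closed, and which has no boundary other than that over $\{x=-2\}$. Self-intersections are required to be clean and of positive codimension. Truncating the rays turns the cobordisms of the introduction into cobordisms of level $0$.

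The \emph{double} $\tV$ is the preimage of $V$ in $\tE$. It is the closed immersed spin Lagrangian $V\cup_\partial(-V)$. A \emph{copy} of $V$ is a cobordism, of any level, whose double is the image of $\tV$ under a compactly supported Hamiltonian diffeomorphism. Hamiltonian perturbations of $V$ that are of product type over $\{x\le0\}$ give copies. A generic one is transverse to any countable family of cobordisms of other levels. All deformations below are performed on both sheets of $\tE$ at once.

\begin{lem}\label{l:redraw}
Suppose that part of $V$ is a product $c\times N$, where $c$ is an arc issuing from a branch point. Move $c$ inside $\{x<s+\frac78\}$, away from the projection of the rest of $V$ and from the other branch points. Keep it straight near any branch point where it ends, and fixed near the point, if any, where it joins the rest of $V$. Then $\tV$ moves by a Hamiltonian isotopy.
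\end{lem}

\begin{proof}
The preimage of $c$ in $S$ is a smooth curve on which $\iota$ acts as a reflection. The flux form of the isotopy along this curve is $\iota$-invariant. It therefore has integral zero and a compactly supported invariant primitive. Extend this primitive to a small neighborhood of the curve and pull it back to $\tE$.
\end{proof}

In particular, every cobordism has copies of all levels.

\subsection{The vertical flow}\label{sb:flow}

Choose $h(x)$ with $h=0$ for $x\le s+\frac12$, $h'>0$ for $x>s+\frac12$, and $h'=1$ for $x\ge s+\frac34$. Let $\phi_t$ be the Hamiltonian flow of $\pm h$ on $E$, with the sign for which $y$ increases. This flow is complete and preserves $x$. Over $\{x\ge s+\frac34\}$ it is a gradient flow of the Morse--Bott function $y$. The unstable and stable manifolds of $C_i$ are the thimbles $T_i^+$ and $T_i^-$ over the upward and downward rays from $v_i$.

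\begin{lem}\label{l:conv}
Let $X$ be a cobordism transverse to all the $T_i^-$, and let $K_i'$ be $X\cap T_i^-$, immersed in $C_i$. Over $\{x\ge s+\frac34\}$ the immersions $\phi_t(X)$ converge to $\coprod_iT_i^+|_{K_i'}$ as $t\to+\infty$, smoothly on compact sets. The same holds for $t\to-\infty$ with the signs exchanged.
\end{lem}

\begin{proof}
Deng's lemma \cite{Sc}, applied to a normally hyperbolic manifold of equilibria, says that near $C_i\times C_i$ the graph of $\phi_t$ converges smoothly to $T_i^-\times_{C_i}T_i^+$. Along an orbit $x$ is constant and $y$ is monotone. So a long orbit segment with endpoints in a compact set passes once near a single $C_i$, and spends a bounded time elsewhere. The graphs therefore converge to $\coprod_i T_i^-\times_{C_i}T_i^+$ on every compact set. It remains to intersect with $X\times E$, which is transverse to the limit.
\end{proof}

If $C_i$ is a point, we let $t_i$ leave $v_i$ along the ray of argument $3\pi/4$. In suitable unitary coordinates the tangent space of the thimble over the ray of argument $\theta$ is $e^{i\theta/2}\R^n$. Take Darboux coordinates $\xi+i\eta$ in which $T_i^-$ and $T_i^+$ are the real and imaginary planes. Then $T_i$ is the graph of the differential of a function of $\xi$ with a non-degenerate maximum. By the Morse lemma we may assume that
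\begin{equation}\label{e:box}
T_i^+=\{\xi=0\},\qquad T_i=\{\eta=-\xi\},\qquad T_i^-=\{\eta=0\}.
\end{equation}
Put $Q(a)=\{|\xi|,|\eta|\le a\}$ and fix a small $\rho>0$ such that $Q(3\rho)$ lies in the chart.

We fix once and for all a compatible $\iota$-invariant almost complex structure $J$ on $\tE$, of bounded geometry. We require that $J$ be standard on the boxes $Q(3\rho)$ and that $\widetilde\pi$ be holomorphic outside small neighborhoods of them.

\section{Fukaya categories}\label{s:fuk}

\subsection{The Fukaya category of the double}\label{sb:closed}

We use the de Rham model constructed by Fukaya \cite{Fu1}, following \cite{FOOO,AJ}; see also \cite{AFOOO}. It applies to compact Lagrangians in $\tE$, because $\tE$ is tame and the maximum principle for $\kappa\circ\widetilde\pi$ confines holomorphic curves (compare \cite[\S15]{Fu1} and \cite[\S1]{Fu2}). As in \cite{BC2}, the sides of a polygon are numbered clockwise starting from the output. Relative to the counterclockwise convention, this amounts to taking the opposite category. We write $\nov$ for the Novikov variable, $\Lambda_0$ for the valuation ring and $\Lambda_+$ for its maximal ideal. A bar denotes reduction modulo $\Lambda_+$.

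A family of closed immersed spin Lagrangians is \emph{clean} if all fiber products $A\times_{\tE}B$ of its members are clean. A \emph{broken polygon} is a planar rooted tree of stable $J$-holomorphic polygons, in which the output of each piece and the matching input of the next lie in the same component of a fiber product. Joining the pieces along paths in these components gives a continuous polygon. Areas and intersection numbers with fibers add up over the pieces.

For a finite clean family we use the following properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The family is the set of objects of a curved, strictly unital, gapped $A_\infty$-category over $\Lambda_0$. The morphisms from $A$ to $B$ are the differential forms on $A\times_{\tE}B$ with values in a rank one local system $\Theta$. Twisting a spin structure twists $\Theta$ by the same class. Modulo $\Lambda_+$ and up to sign, $\mu_1$ is the de Rham differential and $H^*(A)$ acts on its cohomology by restriction and wedge product.
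\item\label{F2} A term $\nov^a$ occurs in $\mu_k$, with inputs and output on given components, only if there is a broken polygon of area $a$ with corners on these components.
\item\label{F3} Let $Z_1,Z_2$ be components on which $\Theta$ is trivialized and let $o$ be a transverse intersection point. Suppose that the only broken triangle with inputs on $Z_1,Z_2$, output $o$ and area at most $a$ is a regular rigid holomorphic triangle of area $a$. Then the coefficient of $o$ in $\mu_2(1_{Z_1},1_{Z_2})$ is $\pm\nov^a$ plus higher terms.
\item\label{F4} Two choices of perturbation data give categories related by a unital gapped $A_\infty$-isomorphism. It fixes the objects, its linear term is the identity modulo $\Lambda_+$, and its components satisfy \ref{F2}.
\item\label{F5} Suppose that $A'$ is the image of $A$ under a compactly supported Hamiltonian diffeomorphism. For every weak bounding cochain on $A$ there is one on $A'$, of the same potential, such that the two objects are isomorphic over $\Lambda$.
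\end{enumerate}
Here a weak bounding cochain of potential $\lambda$ is an odd gapped element $b\equiv0\bmod\Lambda_+$ with $\sum_k\mu_k(b,\dots,b)=\lambda e$, where $e$ is the unit. The operations deformed by such cochains are again written $\mu_k$. Between objects of potentials $\lambda$ and $\lambda'$ one has $\mu_1^2=\pm(\lambda-\lambda')$, and $\mu_2$ always satisfies the Leibniz rule.

Properties \ref{F1} and \ref{F4} are proved in \cite[\S\S3, 14]{Fu1}. Properties \ref{F2} and \ref{F3} are read off from the construction given there. Modulo each power of $\nov$, the operations are defined by pulling back and pushing forward along moduli spaces of stable polygons. Successive truncations, and different choices of data, are compared by pseudo-isotopies built from the same spaces times an interval. Every operation is thus a sum of composites of such correspondences.

For $\lambda=0$, property \ref{F5} is \cite[Theorem 15.5]{Fu1}. The continuation maps on which that theorem rests \cite[\S5.3]{FOOO} are morphisms of unital bimodules over the curved algebras, so the argument is the same for every $\lambda$. The case $\lambda=0$ of our results uses \ref{F5} only for $\lambda=0$.

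By \ref{F4}, the structure on a finite clean family extends to any larger one: choose a structure on the larger family, extend the comparison isomorphism by the identity, and transport the structure. We may therefore use countable clean families. For cobordisms $X,V$ we write $\tCF(X,V)$ for the morphism complex between their doubles.

We will need some constant triangles. Call a triple of Lagrangian subspaces \emph{positive} if it is a direct sum of triples of lines $(e^{i\theta_0}\R,e^{i\theta_1}\R,e^{i\theta_2}\R)$ with
\[
\theta_0\le\theta_1\le\theta_2,\qquad 0<\theta_2-\theta_0<\pi .
\]
A constant triangle with positive tangent spaces is regular and rigid. Indeed, each summand has index zero, being either a limit of embedded plane triangles or a constant strip. The linearized operator has no kernel, by the energy identity.

\subsection{The algebra of a cobordism}

The double has more cohomology than $V$. The next result shows that bounding cochains can be constructed using the cohomology of $V$ alone. Note that $H^*(V\times_EV;\Theta)=H^*(V;\R)$ if $V$ is embedded.

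\begin{prop}\label{p:B}
For every cobordism $V$ there is a curved, unital, gapped $A_\infty$-algebra $B(V)$ on $H^*(V\times_EV;\Theta)\otimes\Lambda_0$ with $\bar\mu_1=0$. There is also a unital homomorphism $\mathfrak g:B(V)\to\tCF(V,V)$ such that $\bar{\mathfrak g}_1$ takes each class to a representative of its $\iota$-invariant extension to the double.
\end{prop}

\begin{proof}
\step{1}{The action of $\iota$.} The involution preserves $\tV$ and reverses its orientation. The degrees in $\tCF(V,V)$ do not change when all branches are reversed. The system $\Theta$ and the signs depend only on the underlying Pin structure; see \cite[\S\S11, 12]{Se1}. The Pin structure of $\tV$ consists of two copies of that of $V$, glued along $\partial V$ by Clifford multiplication with the normal vector, and $\iota$ lifts by exchanging them. Thus $\iota$ identifies $\tCF(V,V)$ with the algebra defined by the transported perturbation data.

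We claim that $\iota$ acts trivially on $\Theta$ at each fixed point. There the two branches have tangent spaces $\R\times P_0$ and $\R\times P_1$ in $\C\times\C^{n-1}$, and $\iota=(-1,\id)$. The fiber of $\Theta$ is the determinant line of the Cauchy--Riemann operator associated to a path from one branch to the other, twisted by the choice of a Pin structure along the path. Take a path of the form $\R\times P_t$. The operator is invertible on the first factor, and the lift of $\iota$ by the normal vector extends along the path. This proves the claim.

It follows that $\Theta$ descends to the quotient by $\iota$. The invariant part of $H=H^*(\tV\times_{\tE}\tV;\Theta)$ is therefore $H^*(V\times_EV;\Theta)$.

\step{2}{Making the action strict.} Pass to the unital canonical model on $H\otimes\Lambda_0$ \cite[Theorem 5.4.2$'$]{FOOO}. By Step 1 and \ref{F4} it has a unital gapped automorphism $\sigma$ with $\bar\sigma_1=\iota^*$.

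Let $a_0$ be the least positive exponent that occurs. Give the term with $k$ inputs and exponent $a$ the weight $k-1+2a/a_0$. Weights add under composition, and only finitely many lie below any bound. All terms of $\sigma^2-\id$ have positive weight. Hence $\zeta=\log\sigma^2$ converges on the completed bar construction. It is a coderivation that commutes with $\sigma$ and with the $A_\infty$-structure. Therefore $\sigma'=\sigma\exp(-\zeta/2)$ is a unital automorphism of order two, and $\bar\sigma_1'=\iota^*$.

We linearize it by Bochner's averaging trick. The formal diffeomorphism $\psi$ with components $\frac12(\id+\iota^*\sigma')$ is unital and satisfies $\psi\circ\sigma'=\iota^*\circ\psi$. After transporting the structure by $\psi$, the linear map $\iota^*$ commutes with all the $\mu_k$. Its fixed subspace is a subalgebra, which we call $B(V)$. The homomorphism $\mathfrak g$ is the inclusion followed by $\psi^{-1}$ and by the map from the canonical model.
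\end{proof}

Weak bounding cochains of $B(V)$ push forward to brane structures on $V$ with the same potential. For the thimble of an isolated critical point we have $B(T_i)=\Lambda_0e$, so $0$ is such a cochain. We denote its potential by $w_i$.

\subsection{The Fukaya category of cobordisms}\label{sb:cat}

Choose one of the two sheets of $S$ over $\{x>0\}$. Points of $\tE$ over this sheet are called \emph{inner}, and all others \emph{outer}. Doubles of different levels do not meet over the boundary of the sheet, so each component of their intersection is either inner or outer.

\begin{lem}\label{l:wall}
Let $u$ be a broken polygon with boundary on doubles of cobordisms, let $a$ be one of its inputs and let $o$ be its output. Suppose that all the cobordisms preceding $a$ have higher level than all those following $a$. If $a$ is outer, then so is $o$.
\end{lem}

\begin{proof}
For $z\in S$ away from the projections of these doubles, let $n_z$ be the intersection number of $u$ with $\widetilde\pi^{-1}(z)$. It is non-negative if $\widetilde\pi$ is holomorphic near this fiber. It vanishes if $z$ can be joined to infinity without crossing the projections.

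Choose $\epsilon$ between the two sets of levels. On the boundary of the chosen sheet consider the points $z_j=(0,j+\epsilon)$. Since $n_z=0$ at $(0,j-\frac12)$, the number $n_{z_j}$ counts the signed right-to-left crossings of the clockwise boundary of $u$ with the segment from $(0,j-\frac12)$ to $z_j$. The part of the boundary from $o$ to $a$ misses these segments. The part from $a$ to $o$ enters or leaves the sheet only through them. Hence
\[
0\le\sum_jn_{z_j}=\mathbf 1_{\mathrm{inner}}(a)-\mathbf 1_{\mathrm{inner}}(o).\qedhere
\]
\end{proof}

For branes $X,V$ with $X$ of higher level, let $CF(X,V)$ be the quotient of $\tCF(X,V)$ by the outer components. By \ref{F2} and the lemma, the operations $\mu_k$ descend to these quotients for any sequence of decreasing levels. When the potentials agree, we write $HF(X,V)$ for the homology over $\Lambda$.

The lemma also shows that, for each $\epsilon$, $CF$ is a unital bimodule over the two \emph{full} subcategories of the Fukaya category of $\tE$ given by the levels above and below $\epsilon$. By \ref{F5}, replacing $X$ or $V$ by a copy does not change $HF(X,V)$, provided that the order of the levels is kept. For arbitrary levels we define $HF(X,V)$ using a copy of $X$ above $V$.

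\begin{rem}\label{r:inner}
These are the Floer complexes of cobordisms in $E$. Indeed, consider a holomorphic polygon with decreasing levels and inner output. The proof above gives $n_z=0$ along the whole boundary of the sheet, away from the ends. By the open mapping theorem the polygon cannot reach that boundary, so it lies in $E$.
\end{rem}

Now fix the finite family of cobordisms and the potential $\lambda$. Choose countably many copies of its members, with distinct non-zero levels and with doubles forming a clean family. We require that the levels of the copies of each member accumulate at $0$ from both sides. Branes of potential $\lambda$ on these copies are called \emph{tests} if the level is positive and \emph{targets} if it is negative.

The tests form an $A_\infty$-category $\OO$ over $\Lambda$. The space $\OO(X,X')$ is $CF(X,X')$ if $X$ has the higher level, is spanned by a strict unit if $X=X'$, and is zero otherwise. Each target $V$ gives an $\OO$-module $\Y(V)=CF(-,V)$. We define $\DF$ to be the triangulated subcategory generated by these modules in the homological category of $\OO$-modules, and we often write $V$ for $\Y(V)$.

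\begin{prop}\label{p:hom}
For targets $A$ and $W$ we have $\Hom^*(\Y(A),\Y(W))\cong HF(A,W)$. If $A$ has the higher level, the isomorphism is induced by the operations $\mu_k$.
\end{prop}

\begin{proof}
Choose tests $A_k$ with levels decreasing to $0$, together with isomorphisms $A_k\to A$ in the Fukaya category of $\tE$. These induce isomorphisms $A_k\to A_{k+1}$. The map $HF(X,A_k)\to HF(X,A)$ is bijective as soon as $A_k$ has lower level than $X$. So $\Y(A)$ is quasi-isomorphic to the telescope of the representable modules $\OO(-,A_k)$. The maps $HF(A_{k+1},W)\to HF(A_k,W)$ are bijective as well. The Yoneda lemma and the Milnor sequence now give $\Hom^*(\Y(A),\Y(W))=HF(A_1,W)$.

If $A$ is above $W$, the composite $HF(A,W)\to\Hom^*(\Y(A),\Y(W))\to HF(A_1,W)$ is the product with $A_1\to A$, which is bijective.
\end{proof}

The notation $V\cong(A_N\to\cdots\to A_1)$ means that there are exact triangles $F_{k-1}\to F_k\to A_k\to F_{k-1}[1]$ with $F_0=0$ and $F_N\cong V$. Such statements do not depend on the copies used to build the category.

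\begin{lem}\label{l:indep}
Let $V$ and $A_1,\dots,A_N$ be shifts of branes. If $V\cong(A_N\to\cdots\to A_1)$ for one choice of copies and perturbation data, then the same holds for every choice, with brane structures transported by \ref{F4} and \ref{F5}.
\end{lem}

\begin{proof}
Suppose first that the two choices share a finite set of targets consisting, in increasing order of level, of copies of $V,A_1,\dots,A_N$ and then of one copy $X$ of each member of the family.

The decomposition says that there are successive cones $\mathcal C_0=V$ and $\mathcal C_k=\mathrm{cone}(A_k\to\mathcal C_{k-1})$ with $\mathcal C_N\cong0$. By Proposition~\ref{p:hom} and induction, each attaching map is represented by a cocycle in $CF(A_k,\mathcal C_{k-1})$. So $\mathcal C_N$ is a twisted complex on the shared targets. It vanishes exactly when $CF(X,\mathcal C_N)$ is acyclic for every shared $X$ and every brane structure on it of potential $\lambda$. By \ref{F4} and Lemma~\ref{l:wall}, both the twisted complex and this condition carry over to the second choice.

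In general, take such finite sets $\mathcal S$ and $\mathcal S'$ from the two choices, and a generic third one $\mathcal S''$. Pass through choices that contain $\mathcal S\cup\mathcal S''$ and $\mathcal S''\cup\mathcal S'$.
\end{proof}

\section{Decomposing cobordisms}\label{s:dec}

We prove Theorems~\ref{t:A} and~\ref{t:B} together. Throughout, $V$ is a brane of potential $\lambda$ with only transverse double points. By Lemma~\ref{l:indep} we are free to adapt the tests and targets to $V$.

\subsection{The pieces of the decomposition}\label{sb:atoms}

Let $\Sigma\subset\C$ be the union of the strip $\{s+\frac12\le x\le s+\frac34\}$, the lines $\{x=r+\frac12\}$ for integers $r\ge s$, and the half-plane $\{x\ge s+m+\frac12\}$. It contains no critical value.

We choose every test $X$ in \emph{upper position}. This means that $X$ is horizontal over $\{0\le x\le s+\frac12\}$, that $y>1$ on $X$ over $\{0\le x\le s+\frac34\}$, and that $y>0$ on $X$ over $\Sigma$. It is achieved by applying $\phi_t$, with $t$ large, to a copy that is horizontal over $\{0\le x\le s+\frac34\}$.

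We represent $V$ by a copy of level $\epsilon<0$ in \emph{lower position}. This means that $y<\frac14$ on $V$ over $\{x\ge s+\frac12\}$, that $y<0$ on $V$ over $\Sigma$, and that
\[
V=\bigcup_j\alpha_j\times L_j\quad\text{over }\{0\le x\le s+\tfrac12,\ y\ge-1\}.
\]
Here $\alpha_j$ runs to the right at height $j+\epsilon$ until $x=j$ and then descends vertically. Corners are always rounded. To achieve this position, apply $\phi_{-t}$ with $t$ large and use Lemma~\ref{l:conv}. Then redraw the ends over $\{0\le x\le s+\frac34\}$ by Lemma~\ref{l:redraw}.

We choose this copy generic. Thus the $L_j$ are mutually transverse, and $V$ meets each $T_i^+$ transversely and away from its double points. If $\dim C_i>0$, the immersion of $K_i=V\cap T_i^+=V\cap T_i^\vee$ in $C_i$ has only transverse double points.

Next we define cobordisms $G_2,\dots,G_{s+m}$ with distinct levels $\epsilon_r\in(\epsilon,0)$.
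\begin{enumerate}[label=(\Roman*)]
\item For $2\le j\le s$, let $\gamma_j$ run to the right at height $j+\epsilon_j$, descend along $x=j-\frac14$, and return at height $1+\epsilon_j$. Put $G_j=\gamma_jL_j$.
\item Let $r=s+i$. If $C_i$ is a point, $t_i$ starts as in \S\ref{sb:flow}. Otherwise it starts by rising vertically to height $\frac12$. From then on it stays in $\{x<r,\ y<1\}$ until it reaches the branch point. It crosses $x=r-\frac12$ at a positive height, descends along $x=r-\frac34$ to $y=-1$, runs left to $x=\frac12$, and rises to height $1+\epsilon_r$. Put $G_r=T_i$ if $C_i$ is a point, and $G_r=T_i|_{K_i}$ otherwise.
\end{enumerate}
In case (II) we perturb $G_r$ slightly over $\{x<r-\frac12\}$, so that the doubles of $V$ and of the $G_r$ form a clean family. We include all of them among the targets. By Lemma~\ref{l:redraw} each $G_r$ has a copy that is horizontal over $\{0\le x\le s+\frac34\}$, so it also has copies in upper position.

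\subsection{Filtering the Yoneda module}\label{sb:filt}

Consider the nested regions
\[
\RR_r=\begin{cases}\{x<r+\frac12,\ y<r+\frac12\},&1\le r<s,\\[2pt]
\{x<r+\frac12\},&s\le r\le s+m.\end{cases}
\]
The point $(r+\frac12,0)$ divides $\partial\RR_r$ into the downward ray $\ell_r^-$ and a remaining part $\ell_r^+$. The projections of the tests avoid all the $\ell_r^-$, and the projection of $V$ avoids all the $\ell_r^+$.

\begin{lem}\label{l:filt}
Let $u$ be a broken polygon with an input $a$ and output $o$. Suppose that the cobordisms preceding $a$ avoid $\ell_r^-$ and that those following $a$ avoid $\ell_r^+$. If $a$ lies over $\RR_r$, then so does $o$.
\end{lem}

\begin{proof}
The degree of $\kappa\circ\widetilde\pi\circ u$ at $(r+\frac12,0)$ is non-negative. It is the signed number of right-to-left crossings of the boundary with $\ell_r^-$. Only the part of the boundary from $a$ to $o$ contributes, and this part crosses $\partial\RR_r$ nowhere else. The degree is therefore $\mathbf 1_{\RR_r}(o)-\mathbf 1_{\RR_r}(a)$.
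\end{proof}

By \ref{F2}, the generators over $\RR_r$ span a submodule $F_r\subset\Y(V)$. There are no inner generators over $\RR_1$ or outside $\RR_{s+m}$. With $\G_r=F_r/F_{r-1}$ we obtain
\begin{equation}\label{e:filt}
\Y(V)\cong(\G_{s+m}\to\cdots\to\G_2).
\end{equation}
It remains to identify the quotients. Fix $r$, and call the inner part of $\tE$ over $\RR_r\setminus\RR_{r-1}$ the \emph{$r$-th zone}.

By Lemma~\ref{l:filt}, the components in the $r$-th zone span a subquotient $\G_r(X,V)$ of $CF(X,V)$ for every $X$ of higher level than $V$ that avoids $\ell^-_{r-1}$ and $\ell^-_r$. The cobordism $G_r$ satisfies these conditions. So for each test $X$ there is a product
\begin{equation}\label{e:prod}
\mu_2:CF(X,G_r)\otimes\G_r(G_r,V)\longrightarrow\G_r(X,V).
\end{equation}
If $G_r$ is a brane of potential $\lambda$, the higher operations extend it to a module morphism
\begin{equation}\label{e:ev}
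\Y(G_r)\otimes\G_r(G_r,V)\longrightarrow\G_r .
\end{equation}

As in \S\ref{sb:cat}, $\G_r(-,-)$ is a unital bimodule over full subcategories of the Fukaya category of $\tE$. By \ref{F5} and associativity, we may therefore replace $X$ by any copy of positive level that avoids $\ell_{r-1}^-$ and $\ell_r^-$. We may also replace $V$ by any copy that avoids $\ell_{r-1}^+$ and $\ell_r^+$ and has level below $\epsilon_r$. Neither the homology of $\G_r(X,V)$ nor the map induced by \eqref{e:prod} changes. Such auxiliary copies are given new levels, are adjoined to the finite family $\{X,G_r,V\}$, and are taken generic wherever we do not prescribe them.

\subsection{Isolated critical points}\label{sb:isolated}

\begin{prop}\label{p:isolated}
Let $C_i$ be a point and $r=s+i$. If $w_i=\lambda$, then $\G_r\cong T_i\otimes E_i$, where $E_i$ is the homology of $\G_r(T_i,V)$. If $w_i\ne\lambda$, then $\G_r\cong0$.
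\end{prop}

\begin{proof}
\step{1}{Reduction.} Fix a test $X$. It suffices to find copies $X'$ and $V'$ for which \eqref{e:prod} is bijective. If $w_i=\lambda$, this shows that \eqref{e:ev} is a quasi-isomorphism. If $w_i\ne\lambda$, the differential on the source of \eqref{e:prod} is $d=d_1+d_2$, where $d_1$ and $d_2$ anticommute and $d_1^2=-d_2^2=\pm(\lambda-w_i)$. Then $dd_1+d_1d$ is a non-zero scalar. So the source is acyclic, and hence so is the target.

\step{2}{Stretching.} Apply $\phi_t$ to a generic copy of $X$ and $\phi_{-t}$ to one of $V$, and use the coordinates \eqref{e:box}. By Lemma~\ref{l:conv}, for large $t$ the results meet $Q(3\rho)$ in finitely many sheets
\[
X_q=\{\xi=dg_q(\eta)\},\qquad V_p=\{\eta=df_p(\xi)\},
\]
with $dg_q$ and $df_p$ as small as we wish. The $X_q$ are mutually disjoint, and so are the $V_p$. The same lemma shows that all generators of the three complexes in \eqref{e:prod} lie in this box. We fix such a $t$. After a small change near the origin, the $f_p$ and $g_q$ are affine near $0$, with generic slopes $a_p$ and $b_q$.

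\step{3}{Contraction.} Let $\chi$ be non-decreasing, with $\chi=0$ on $[0,\rho]$ and $\chi=1$ on $[2\rho,\infty)$. For $0<\tau\le1$ put
\[
\psi_\tau(\xi)=\bigl(\tau+(1-\tau)\chi(|\xi|)\bigr)\xi .
\]
Replace $f_p$ and $g_q$ by $f_p\circ\psi_\tau$ and $g_q\circ\psi_\tau$. Since $\psi_\tau$ is a diffeomorphism, the sheets of each cobordism stay disjoint, and we obtain copies $X'$ and $V'$. The derivatives of $\psi_\tau$ are bounded uniformly in $\tau$. So, if $t$ was large enough, all sheets stay within $\rho/2$ of the coordinate planes.

For small $\tau$ the sheets in $Q(\rho)$ are $\{\xi=\tau b_q\}$ and $\{\eta=\tau a_p\}$. The three complexes then have bases
\[
x_q=X_q\cap T_i,\qquad e_p=T_i\cap V_p,\qquad o_{qp}=X_q\cap V_p .
\]

\step{4}{Polygons of small area.} In the shell $Q(3\rho)\setminus Q(2\rho)$ the three Lagrangians are embedded, disjoint and independent of $\tau$. By the monotonicity lemma \cite{Si}, there is $\delta>0$, independent of $\tau$, such that every stable polygon crossing the shell has area at least $\delta$.

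Consider a stable polygon of area less than $\delta$ with a corner at one of the basis points. It lies in $Q(3\rho)$, and each side lies on a single sheet. The sheets are contractible, and any two belonging to different Lagrangians meet exactly once. By Stokes' theorem a strip is constant. A triangle has corners $(x_q,e_p;o_{qp})$ for some $p,q$, and area
\[
A_{qp}=\tfrac12\tau^2|a_p+b_q|^2 .
\]

Apply the monotonicity lemma again, in $Q(\rho)\setminus Q(\frac34\rho)$ and to these three sheets only. For small $\tau$ it confines the triangle to $Q(\rho)$. There the problem splits into $n$ plane problems, each bounded by a vertical line, a line of slope $-1$ and a horizontal line. These lines occur in clockwise order around the triangle that they bound. So each plane problem has exactly one solution, and it is regular \cite[\S13]{Se1}. We conclude that there is exactly one such triangle $u_{qp}$, and that it is regular and rigid.

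\step{5}{End of the proof.} Take $\tau$ so small that all $A_{qp}<\delta$. Consider a broken polygon of area less than $\delta$ contributing to $\mu_2(x_q,e_p)$, possibly with further inputs from bounding cochains. Follow its pieces from $x_q$ and from $e_p$ to the output. By Step 4 the strips encountered are constant, the piece where the two routes meet is $u_{qp}$, and the output is $o_{qp}$. Every further non-constant piece, and every insertion of a bounding cochain, raises the exponent. By \ref{F2} and \ref{F3},
\[
\nov^{-A_{qp}}\mu_2(x_q,e_p)\equiv\pm o_{qp}\mod\Lambda_+ .
\]
Thus \eqref{e:prod} is bijective over $\Lambda$.
\end{proof}

\subsection{Ends and critical manifolds}

In the remaining cases we must also construct the bounding cochain of $G_r$. Write $G=G_r$, and let $\mathcal N$ be $\G_r(G,V)$, taken over $\Lambda_0$. It is a module over the curved algebra $\tCF(G,G)$.

\begin{lem}\label{l:cyclic}
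Let $K$ be a union of components of $G\times_EV$ in the $r$-th zone, such that $\Theta|_K$ is trivial and $1_K$ is even. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\overline{B(G)}\to H(\overline{\mathcal N})$, $\beta\mapsto\bar\mu_2(\bar{\mathfrak g}_1\beta,1_K)$, is bijective.
\item Every test has a copy $X'$, as in \S\ref{sb:filt}, with the following property. The inner points of $X'\cap G$ and the points of $X'\cap V$ in the $r$-th zone form the same finite subset of $K$. At each of them the three Lagrangians have one branch each, and $(TX',TG,TV)$ is positive.
\end{enumerate}
Then $G$ has a brane structure of potential $\lambda$ for which $\Y(G)\cong\G_r$.
\end{lem}

\begin{proof}
For odd $\beta\in B(G)$ with $\bar\beta=0$, put
\[
b=\sum_k\mathfrak g_k(\beta,\dots,\beta),\qquad \mathrm{MC}(\beta)=\sum_k\mu_k(\beta,\dots,\beta)-\lambda e .
\]
Let $d_\beta$ be the operation $\mu_1$ on $\mathcal N$, deformed by $b$ and by the cochain of $V$. We look for $\beta$ and for an even $f\equiv1_K\bmod\Lambda_+$ with $\mathrm{MC}(\beta)=0$ and $d_\beta f=0$.

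Start with $\beta=0$ and $f=1_K$, and argue by induction over a discrete monoid containing all exponents. Suppose that $\mathrm{MC}(\beta)=\nov^ac+\cdots$ and $d_\beta f=\nov^ac'+\cdots$, where $a>0$ and the dots are higher terms. The $A_\infty$-relations and unitality give
\[
d_\beta^2f=\pm\mu_2\Bigl(\sum_k\mu_k(b,\dots,b)-\lambda e,\ f\Bigr),
\]
with $\mu_2$ deformed in the same way. At order $\nov^a$ this reads $\bar\mu_1c'=\pm\bar\mu_2(\bar{\mathfrak g}_1c,1_K)$. Injectivity in (i) gives $c=0$, so $c'$ is closed. Surjectivity gives
\[
c'=\bar\mu_2(\bar{\mathfrak g}_1\beta',1_K)+\bar\mu_1f'
\]
for some $\beta'$ and $f'$. Replace $\beta$ by $\beta-\nov^a\beta'$ and $f$ by $f-\nov^af'$. This removes the term $c'$. It leaves $c=0$ because $\bar\mu_1=0$ on $B(G)$. The process converges to a solution.

Now $(G,b)$ is a brane of potential $\lambda$, and inserting $f$ in \eqref{e:ev} gives a morphism $\Y(G)\to\G_r$. Evaluate it on a copy $X'$ as in (ii). Modulo $\Lambda_+$ it is $\bar\mu_2(-,1_K)$, to which only constant triangles contribute. By \ref{F2} and \ref{F3} this map sends each intersection point to plus or minus itself. The morphism is therefore a quasi-isomorphism.
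\end{proof}

In both applications below, $G$ deformation retracts onto $K$. Moreover $TG|_K\cong TV|_K$, because the normal bundles of $K$ in $G$ and in $V$ are dual. So $G$ is spin. By \ref{F1} we can choose its spin structure and orientation so that $\Theta|_K$ is trivial and $1_K$ is even, and we do so.

\begin{prop}\label{p:ends}
For $2\le j\le s$ there is a brane structure on $\gamma_jL_j$ with $\G_j\cong\gamma_jL_j$.
\end{prop}

\begin{proof}
In the $j$-th zone, $\gamma_j$ meets the projection of $V$ only at $z_*=(j-\frac14,j+\epsilon)$. There $\gamma_j$ is vertical and $\alpha_j$ is horizontal. Take $K=\{z_*\}\times L_j$. The map in (i) is the restriction $H^*(\gamma_j\times L_j)\to H^*(L_j)$ up to sign, so it is bijective.

For (ii), let $N_k$ be the ends of a generic copy of the test. The sets $N_k\cap L_j$, $k<j$, are finite and mutually disjoint, and contain no self-intersection points. Using Lemma~\ref{l:redraw}, redraw the first $j-1$ ends in the strip $|x-j|<\frac12$. They first rise to the left of the vertical part of $\gamma_j$, staying below $\alpha_j$. They then run very close to a short segment $\ell$ of slope $1$ centered at $z_*$. Finally they descend to their original heights to the right of $\alpha_j$.

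Each $p\in N_k\cap L_j$ now gives one intersection point with $G_j$ and one with $V$, both close to $(z_*,p)$. These are all the intersections relevant to (ii). A fixed neighborhood of $(z_*,p)$ meets only the $k$-th end. A smoothly small Hamiltonian perturbation supported there makes this end equal to $\ell\times N_k$ near $(z_*,p)$. By transversality no new intersections appear, so the two points merge at $(z_*,p)$.

The tangent spaces there are the sum of the lines of arguments $\pi/4$, $\pi/2$, $\pi$ and of the triple $(T_pN_k,T_pL_j,T_pL_j)$. This is a positive triple, and Lemma~\ref{l:cyclic} applies.
\end{proof}

\begin{prop}\label{p:bott}
If $\dim C_i>0$, there is a brane structure on $T_i|_{K_i}$ with $\G_{s+i}\cong T_i|_{K_i}$.
\end{prop}

\begin{proof}
Write $r=s+i$, $C=C_i$ and $K=K_i$. In the $r$-th zone, $V$ meets $T_i$ only over the vertical part of $t_i$, where $T_i=T_i^+$. So $G\times_EV$ equals $K\times_CK$ in this zone. It consists of the diagonal $K$, which is clean, and of one transverse point for each ordered pair $(k,k')$ of distinct points of $K$ on the same leaf.

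\step{1}{Local coordinates.} Let $k\in K$ lie over $c\in C$, and let $D$ be the part of the leaf of $T_i^+$ over $c$ where $y\le1$. Trivialize $T_i^+$ near $D$ as $D\times U$, with $U\subset C$ a small ball. We can arrange that the branch of $K$ through $k$ is $\{k\}\times K_U$, with $K_U\subset U$ Lagrangian. By the coisotropic neighborhood theorem, a neighborhood of $D$ in $E$ is an open set in $T^*D\times U$. We write $(\xi,\eta)$ for the coordinates on $T^*D$, with symplectic form $d\xi\wedge d\eta$.

The Lagrangian subspace $T_kV$ contains $0\times T_cK_U$ and is transverse to $T_i^+$. Hence
\begin{equation}\label{e:split}
T_kV=P\times T_cK_U,\qquad\text{with $P$ Lagrangian and transverse to }T_kD.
\end{equation}

\step{2}{Condition (i).} The fiber product $G\times_EG$ consists of $G$ and of one disk for each ordered pair $(k',k)$ as above. On $H^*(G)$ the map in (i) is, up to sign, the restriction isomorphism onto $H^*(K)$.

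Consider the class $1$ on the disk labeled $(k',k)$. Exactly one constant triangle contributes to its image, namely the one at $k$. By \eqref{e:split}, its tangent spaces are the sum of $(T_kD,T_kD,P)$ and $(T_cK_U',T_cK_U,T_cK_U)$, where $K'_U$ is the other branch through $c$. This triple is positive. By \ref{F3} the class is sent to plus or minus the transverse point labeled $(k',k)$. This proves (i).

\step{3}{The copy $X'$.} Take a generic copy $X$ of the test and put $K'=X\cap T_i^-$. Since $\dim C>0$, the images of $K'$ and $K$ in $C$ meet transversely, at points with one preimage in each. By Lemma~\ref{l:conv}, the intersections of $\phi_t(X)$ relevant to (ii) accumulate only on the leaves over these points. Fix such a point $c$, with $k\in K$ above it, and use Step 1. On this leaf, the limit $T_i^+|_{K'}$ meets $V$ transversely at $k$, and it meets $G$ along $D_0=D\cap\{y\le\frac12\}$.

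Recall that $y(k)<\frac14$. Choose $F:D\to\R$ equal to $-y$ where $y\ge\frac14$, whose only critical point is a non-degenerate maximum at $k$. For large $t$, the Lagrangian $\phi_t(X)$ has a single sheet near $D$. This sheet is the graph of $d\varrho_t$ over $D\times K'$, with $\varrho_t\to0$ smoothly. Replace $\varrho_t$ by
\[
(1-\chi)\varrho_t+\theta\chi F,
\]
where $\chi$ is a cut-off function equal to $1$ near $D_0\times\{c\}$, the constant $\theta>0$ is small, and $t$ is large. Doing this for every $c$ gives a copy $X'$. Near $D_0\times\{c\}$ it equals $\mathrm{graph}(\theta\,dF)\times K'$.

\step{4}{Condition (ii).} By transversality $X'$ meets $V$ exactly once near this leaf. Since $dF(k)=0$, it does so at $k$.

The intersections of $X'$ with $G$ near this leaf are close to $D_0\times\{c\}$. Those lying in $T_i^+$ come from critical points of $F$, so $k$ is the only one. Any other would be close to $\partial D_0\times\{c\}$ and would satisfy $x<r$, by the choice of $t_i$. To exclude this, let $Z$ be the vector field of $\phi_t$. It is tangent to the leaves and satisfies $dx=\Omega(\cdot,Z)$. Hence, on $X'$ near $\partial D_0\times\{c\}$,
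\[
x-r=-\theta\,dF(Z)+O(\theta^2)>0,
\]
because $dF(Z)=-dy(Z)<0$ on $\partial D_0\times\{c\}$.

It remains to check positivity at $k$. In the factor $U$ the triple is $(T_cK',T_cK_U,T_cK_U)$, which is positive. In the factor $T^*D$, apply a symplectic shear that fixes $T_kD$ and makes $P$ vertical. For small $\theta$ the tangent space of $X'$ is still the graph of a negative definite matrix. Diagonalizing it gives triples of lines with arguments $\theta_0\in(-\frac\pi2,0)$, $0$ and $\frac\pi2$. These are positive, and Lemma~\ref{l:cyclic} applies.
\end{proof}

\subsection{The decompositions in Theorems~\ref{t:A} and~\ref{t:B}}\label{sb:end}

Insert Propositions~\ref{p:isolated}, \ref{p:ends} and~\ref{p:bott} in \eqref{e:filt}. This gives both decompositions, with finite dimensional spaces $E_i$ that we now identify.

Let $C_i$ be a point, and give $T_i^\vee$ a positive level. It has no inner intersections with the $G_r$ for $r\ne s+i$. Its only inner intersection with $T_i$ is the critical point, where the two are transverse. We orient $T_i^\vee$ so that this generator is even.

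By Proposition~\ref{p:B}, $T_i^\vee$ is a brane. The odd operator $\mu_1$ vanishes on the rank one module $CF(T_i^\vee,T_i)$, so the potential of $T_i^\vee$ is $w_i$. The same argument shows that $w_i$ is independent of the bounding cochain. If $w_i=\lambda$, the functor $HF(T_i^\vee,-)$ kills every term of the decomposition except $T_i\otimes E_i$. Hence $HF(T_i^\vee,V)\cong E_i$.

By Lemma~\ref{l:indep}, the decompositions hold for every choice made in the construction of $\DF$. This completes the proof of both theorems. \qed

\section{Main consequences}\label{s:cons}

In this section $\pi$ is a Lefschetz fibration and all cobordisms have only transverse double points. The family contains the $T_i$ and the $T_i^\vee$. With each member it also contains the corresponding $\gamma_jL_j$, with all spin structures.

\subsection{Uniqueness and minimality}

For $2\le j\le s$, let $\mathcal D_j\subset\DF$ be the triangulated subcategory generated by the branes of the form $\gamma_jN$. Let $\mathcal D_{s+i}$ be generated by $T_i$ if $w_i=\lambda$, and be zero otherwise.

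\begin{cor}\label{c:sod}
The subcategories $\mathcal D_2,\dots,\mathcal D_{s+m}$ generate $\DF$, and $\Hom^*(\mathcal D_r,\mathcal D_{r'})=0$ for $r<r'$. In particular, the decomposition in Theorem~\ref{t:A} is unique up to isomorphism and functorial in $V$.

Moreover, write $V$ as an iterated cone of shifts of the $T_k$ and of branes $\gamma_jN$, in any order and with repetitions. If $w_i=\lambda$, then $T_i$ occurs at least $\dim E_i$ times.
\end{cor}

\begin{proof}
Generation is Theorem~\ref{t:A}. When their levels decrease along the list $\gamma_2,\dots,\gamma_s,t_1,\dots,t_m$, these curves can be drawn disjointly over $\{x\ge0\}$. Proposition~\ref{p:hom} then gives the vanishing of morphisms. Uniqueness and functoriality hold for every semiorthogonal decomposition.

For the last claim, $\dim HF(T_i^\vee,-)$ is subadditive on exact triangles. It equals $1$ on $T_i$, vanishes on the other pieces, and equals $\dim E_i$ on $V$.
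\end{proof}

\subsection{Lagrangians with at most one end}

\begin{cor}\label{c:closed}
The branes of potential $\lambda$ with $L_2=\dots=L_s=\emptyset$ generate a category in which the $T_i$ with $w_i=\lambda$ form a full exceptional collection. For such a brane $V$ and every brane $X$ of potential $\lambda$,
\[
\dim HF(X,V)\le\sum_{w_i=\lambda}\dim HF(X,T_i)\cdot\dim HF(T_i^\vee,V).
\]
In particular, if a closed spin Lagrangian $V\subset E$ has a weak bounding cochain with $HF(V,V)\ne0$, then its potential belongs to $\{w_1,\dots,w_m\}$.
\end{cor}

\begin{proof}
Two copies of $T_i$ can be drawn so that their only inner intersection is a transverse one at the critical point. So $HF(T_i,T_i)=\Lambda$. The first assertion now follows from Theorem~\ref{t:A} and Corollary~\ref{c:sod}, and the inequality follows by applying $HF(X,-)$.

The double of a closed Lagrangian consists of two disjoint copies of it, and each bounds the same holomorphic curves as in $E$. So its weak bounding cochains give brane structures. By Remark~\ref{r:inner}, $HF$ is then the usual Floer homology in $E$. The last assertion follows by taking $X=V$.
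\end{proof}

\section{Examples}\label{s:ex}

\subsection{Cobordisms that are branes}

Let $V$ be connected, embedded and spin, with $H^{2k}(V;\R)=0$ for all $k\ge1$. The curvature of $B(V)$ is even, hence a multiple of the unit. So $V$ is a brane, whatever the symplectic form on $E$. This applies to thimbles over arbitrary paths. It also applies to the parallel transport of an odd-dimensional spin Lagrangian rational homology sphere along any arc that joins two of the rays and avoids the critical values. Theorem~\ref{t:A} decomposes all of these, for instance in a projective Lefschetz fibration with an arbitrary K\"ahler class.

Next let $V$ be connected, embedded, spin and monotone. On both sides of each end the numbers $n_z$ of a disk vanish. By the open mapping theorem, every stable disk on $\tV$ lies in one half of $\tE$ or in a fiber. Non-constant disks therefore have Maslov index at least $2$, and $\mu_0$ is a constant function. Thus $b=0$ is a brane structure. Theorem~\ref{t:A} applies even if the vanishing spheres have different disk counts, and only the thimbles with the same potential as $V$ occur.

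\subsection{Deformation to the normal cone}

Let $M$ be a closed K\"ahler manifold of complex dimension at least two and let $Y\subset M$ be a smooth connected hypersurface. Let $E$ be the blow-up of $\C\times M$ along $\{0\}\times Y$, with any K\"ahler form, made tame as in \S\ref{sb:basic}. The projection to $\C$ has the local form $z_1z_2$ along a single critical manifold, which is isomorphic to $Y$.

Theorem~\ref{t:B} writes every brane in $E$ as an iterated cone of the $\gamma_jL_j$ and of one further cobordism. This is a bundle of $2$-disks over an immersed Lagrangian $K\subset Y$, and its end is a Lagrangian circle bundle over $K$ in the regular fiber. In particular, each closed weakly unobstructed spin Lagrangian in $E$ is isomorphic to a single such disk bundle with a weak bounding cochain.

\end{document}
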